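\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\PD}{\mathbf{P}_{\mathbf{D}}}
\newcommand{\ND}{\mathbf{N}_{\mathbf{D}}}
\DeclareMathOperator{\bdiv}{\mathbf{div}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{Zariski decomposition of b-divisors via rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

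\begin{abstract}
We deduce K\"uronya and Maclean's Zariski decomposition of b-divisors, in any characteristic, from two facts about a rational function: its divisor is nef, and its zeros and poles are disjoint on its graph.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a short and elementary proof of the theorem of K\"uronya and Maclean \cite{KM} that every effective b-divisor has a Zariski decomposition.

Zariski \cite{Zariski} showed that an effective $\Q$-divisor $D$ on a smooth projective surface has a largest nef subdivisor, and that the multiples of this subdivisor have the same sections as those of $D$. In higher dimension the positive part may have irrational coefficients, as Cutkosky found \cite{Cutkosky}, and by an example of Nakayama \cite{Nakayama} it need not exist on any single birational model. This leads one to work on all models at once, that is, with b-divisors.

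Bauer \cite{Bauer} derived Zariski's theorem from the observation that the maximum of two nef divisors on a surface is nef. In \cite{KM} this observation is extended to b-divisors. After a resolution of singularities, the components where the first divisor is larger are separated from those where the second is larger, one pair at a time, by weighted blow-ups whose normalisations are computed in coordinates. The sections of $D$ are treated by a second construction, which resolves the base loci of its multiples.

The shortest proof that we can assemble from the literature replaces the weighted blow-ups by an argument of Boucksom, Favre and Jonsson \cite[Lemma 2.6]{BFJ}. They realise the maximum by blowing up a sum of two ideal sheaves. To see that it is nef, they add a small ample class, pass to globally generated multiples and take a limit. Ikoma \cite[Proposition 3.2]{Ikoma} has an arithmetic counterpart of their lemma. Ru and Vojta \cite{RV} also show that Cartier b-divisors form a lattice, and Gubler and Rabinoff \cite{GR} prove a non-archimedean statement about maxima by restricting to curves.

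We keep the definition of the positive part from \cite{KM}, as well as the test on curves from \cite{Bauer} and \cite[Proposition 2.3]{KM}, and we replace each of the two constructions by a remark about rational functions. The separation takes one step, the classical passage to the graph of local equations. (Locally this is the blow-up of \cite{BFJ}, but all we need to know about it is that $0\neq\infty$ in $\PP^1$.) The statement about sections needs no construction: it is the maximality of the positive part, tested on principal divisors. Thus the proof uses no resolution of singularities, no ample divisors, no global generation and no base loci. In particular the hypotheses of projectivity, $\Q$-factoriality and characteristic zero can be dropped. The result, proved as Theorem~\ref{thm:main}, is the following.

\begin{theoremalpha}\label{thm:A}
Let $X$ be a normal complete variety over a field, and let $\bD$ be an effective $\Q$- or $\R$-b-divisor on $X$. There is exactly one way of writing
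\[
\bD=\PD+\ND
\]
with effective $\R$-b-divisors $\PD$ and $\ND$ so that the following hold.
\begin{enumerate}
\item $H^0(X,\lfloor k\PD\rfloor)=H^0(X,\lfloor k\bD\rfloor)$ for all integers $k\geq 1$.
\item On each model $Y\to X$, the trace of $\PD$ is the limit of the traces of a sequence of nef b-divisors $\bP_n\leq\bD$.
\item Every nef b-divisor $\bP\leq\bD$ satisfies $\bP\leq\PD$.
\end{enumerate}
\end{theoremalpha}

Two conventions are implicit in the statement in \cite{KM} and visible in its proof: nef b-divisors have rational coefficients, and the approximating b-divisors in (2) lie below $\bD$. Example~\ref{ex}, which is not part of the proof, shows that both are needed. Uniqueness is false without the second, and the positive part of \cite{KM} violates (3) without the first.

Section 2 sets up notation and reduces the nefness of maxima to a separation statement. Granting that statement, we prove the theorem in Section 3. The separation is carried out in Section 4.

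\section{Notation and strategy}

A \emph{model} is a normal variety $Y$ with a proper birational morphism to $X$. Any two models are dominated by a third. A \emph{prime divisor over $X$} is a prime divisor on some model, identified with its strict transforms. An \emph{$\R$-b-divisor} $\bD$ assigns a real coefficient $\bD(E)$ to each prime divisor $E$ over $X$, in such a way that the \emph{trace} $\bD_Y=\sum_{E\subset Y}\bD(E)E$ is a finite sum on every model $Y$. Inequalities, maxima, limits and rounding are understood coefficientwise. A rational function $\phi\neq0$ has the b-divisor $\bdiv\phi$ with coefficients $\ord_E\phi$, and
\[
H^0(X,\bD)=\{\phi\neq 0 \mid \bdiv\phi+\bD\geq0\}\cup\{0\}.
\]

The \emph{Cartier closure} $\overline{P}$ of a $\Q$-Cartier $\Q$-divisor $P$ on $Y$ is the b-divisor with trace $g^*P$ on each higher model $g:Z\to Y$. A b-divisor is \emph{nef} if it has the form $\overline{P}$ with $P\cdot C\geq0$ for all irreducible curves $C\subset Y$. By the projection formula, $g^*P$ is then nef as well.

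As in \cite{Bauer} and \cite{KM}, the geometric input is the following.

\begin{theorem}\label{thm:max}
The maximum of two nef b-divisors is a nef b-divisor.
\end{theorem}

Call two Cartier divisors $P_1,P_2$ on a model $Y$ \emph{locally comparable} if $Y$ is the union of an open set $V_1$ on which $P_1\geq P_2$ and an open set $V_2$ on which $P_2\geq P_1$. For such a pair the theorem can be checked directly.

\begin{proposition}\label{prop:criterion}
If $P_1$ and $P_2$ are nef and locally comparable, then $M=\max(P_1,P_2)$ is a nef Cartier divisor and $\overline{M}=\max(\overline{P_1},\overline{P_2})$.
\end{proposition}

\begin{proof}
We have $M=P_i$ on $V_i$, so $M$ is Cartier. Since $Y$ is normal, a Cartier divisor with nonnegative coefficients has regular local equations, so pulling back to a higher model $g:Z\to Y$ preserves inequalities. Hence $g^*M$ and $\max(g^*P_1,g^*P_2)$ both equal $g^*P_i$ on $g^{-1}(V_i)$, which gives the formula for $\overline{M}$.

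An irreducible curve $C\subset Y$ meets some $V_i$. It is then not contained in the support of the effective Cartier divisor $M-P_i$, and so $M\cdot C\geq P_i\cdot C\geq0$.
\end{proof}

\begin{proposition}\label{prop:separate}
Any two Cartier divisors on a model become locally comparable after pull-back to a suitable higher model.
\end{proposition}

The proof is in Section~\ref{sec:graph}. The two propositions imply Theorem~\ref{thm:max}, because after multiplication by a common positive integer, two nef b-divisors are the Cartier closures of nef Cartier divisors on a common model.

\section{Construction of the decomposition}

Let $X$ and $\bD$ be as in Theorem~\ref{thm:A}, and let $S$ be the set of nef b-divisors $\bP\leq\bD$. Following \cite[Definition 3.3]{KM}, put
\[
\PD(E)=\sup_{\bP\in S}\bP(E),\qquad \ND=\bD-\PD .
\]
Since $0\in S$, we have $0\leq\PD\leq\bD$. Thus the traces of $\PD$ and $\ND$ are finite sums, and both are effective $\R$-b-divisors.

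\begin{theorem}\label{thm:main}
This decomposition satisfies conditions {\rm(1)--(3)} of Theorem~\ref{thm:A}, and no other decomposition does.
\end{theorem}

\begin{proof}
Condition (3) is built into the definition.

For (1), let $\phi\neq0$ be a rational function. A principal divisor has degree zero on every curve, so $-\frac1k\bdiv\phi$ is a nef b-divisor. By (3) and the inequality $\PD\leq\bD$,
\[
-\tfrac1k\bdiv\phi\leq\bD\quad\Longleftrightarrow\quad-\tfrac1k\bdiv\phi\leq\PD .
\]
As $\bdiv\phi$ has integer coefficients, the left side says that $\phi\in H^0(X,\lfloor k\bD\rfloor)$, and the right side says that $\phi\in H^0(X,\lfloor k\PD\rfloor)$.

For (2), let $E_1,\dots,E_r$ be the components of $\bD_Y$. Given $n\geq 1$, choose $\bQ_i\in S$ with $\bQ_i(E_i)\geq\PD(E_i)-\frac1n$. By Theorem~\ref{thm:max},
\[
\bP_n=\max(0,\bQ_1,\dots,\bQ_r)
\]
belongs to $S$, so $0\leq\bP_n\leq\PD$. The traces of $\bP_n$ and $\PD$ on $Y$ are therefore supported on the $E_i$, and their coefficients differ by at most $\frac1n$.

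Finally, let $\bP'$ be the positive part of any decomposition satisfying (2) and (3). By (3) it is an upper bound for $S$, so $\bP'\geq\PD$. By (2) each coefficient $\bP'(E)$ is a limit of numbers $\bP_n(E)$ with $\bP_n\in S$, so $\bP'\leq\PD$.
\end{proof}

We close this section with the example announced in the introduction.

\begin{example}\label{ex}
Let $X=\PP^1\times\PP^1$ over $\mathbb{C}$, with affine coordinates $x,y$, and set
\[
\bR=\bdiv x+\sqrt2\,\bdiv y,\qquad \bW=\max(\bR,0),\qquad \bD=\lceil\bW\rceil .
\]
Then $\bD$ is effective and has integer coefficients. We claim that $\PD=0$. By Theorem~\ref{thm:max} it suffices to show that every effective $\bP\in S$ is zero. Write $\bP=\overline{P}$ with $P$ on a smooth projective model $f:Y\to X$ on which $\bR_Y$ has simple normal crossing support. Write $\bR_Y=R^+-R^-$, where $R^+$ and $R^-$ are effective and have no common component.

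Near a point $p\in\Supp R^-$ there are coordinates $s,t$ with $\bR_Y=a\dv s+b\dv t$ and $a<0$. The monomial valuation with weights $(m,1)$ defines a prime divisor $E$ with centre $p$, and $\bR(E)=am+b<0$ for large integers $m$. Then $\bD(E)=0$, hence $\bP(E)=0$, and so $p\notin\Supp P$. It follows that $P\cdot R^-=0$. Since $\bR_Y$ is numerically trivial, also $P\cdot R^+=0$. Being nef, $P$ thus has degree zero on each component of $\bR_Y$.

Let $H$ be the ample divisor $\{x=0\}+\{y=0\}$. Along each component of $f^*H$ one of $x,y$ has positive order. As $\sqrt2$ is irrational, that component occurs in $\bR_Y$. Hence $P\cdot f^*H=0$. Since $(f^*H)^2>0$ and $P^2\geq0$, the Hodge index theorem shows that $P$ is numerically trivial. Being effective, $P$ is zero, as claimed.

Now $\bW\neq0$, and $\bW$ satisfies (1) and (3) because $\PD\leq\bW\leq\bD$. On every model it is the limit of the nef b-divisors $\max(\bdiv x+q\bdiv y,0)$, as $q\in\Q$ tends to $\sqrt2$. So without the bound $\bP_n\leq\bD$ in (2), $\bW+(\bD-\bW)$ would be a second decomposition of $\bD$. Moreover, $\bR$ is pulled back from a nef $\R$-divisor on $X$ and satisfies $\bR\leq\bD$, but not $\bR\leq\PD$. So property (3) of $\PD$ does not extend to real coefficients.
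\end{example}

\section{The graph separating zeros from poles}\label{sec:graph}

It remains to make two Cartier divisors $P_1,P_2$ on a model $Y$ locally comparable.

\begin{proof}[Proof of Proposition~\ref{prop:separate}]
Cover $Y$ by open sets $U_1,\dots,U_m$ such that $P_1-P_2=\dv\phi_j$ on $U_j$, for nonzero rational functions $\phi_j$. Let $Z$ be the normalisation of the closure of the graph of
\[
(\phi_1,\dots,\phi_m):Y\dashrightarrow(\PP^1)^m .
\]
The projection $g:Z\to Y$ is proper and birational, and each $\phi_j$ is a morphism $Z\to\PP^1$. On $g^{-1}(U_j)$ we have $g^*P_1-g^*P_2=\dv\phi_j$. Hence $g^*P_1\geq g^*P_2$ on the first of the open sets
\[
V_1=\bigcup_j\{z\in g^{-1}(U_j)\mid\phi_j(z)\neq\infty\},\qquad
V_2=\bigcup_j\{z\in g^{-1}(U_j)\mid\phi_j(z)\neq0\},
\]
and $g^*P_2\geq g^*P_1$ on the second. Since $0\neq\infty$, they cover $Z$.
\end{proof}

\begin{thebibliography}{9}

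\bibitem{Bauer}
Th.~Bauer, \emph{A simple proof for the existence of Zariski decompositions on surfaces}, J. Algebraic Geom. \textbf{18} (2009), 789--793.

\bibitem{BFJ}
S.~Boucksom, C.~Favre and M.~Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. \textbf{18} (2009), 279--308; arXiv:math/0608260.

\bibitem{Cutkosky}
S.~D.~Cutkosky, \emph{Zariski decomposition of divisors on algebraic varieties}, Duke Math. J. \textbf{53} (1986), 149--156.

\bibitem{GR}
W.~Gubler and J.~Rabinoff, \emph{On semipositive piecewise linear functions in non-archimedean analytic geometry}, arXiv:2503.05513.

\bibitem{Ikoma}
H.~Ikoma, \emph{On the concavity of the arithmetic volumes}, arXiv:1310.8424.

\bibitem{KM}
A.~K\"uronya and C.~Maclean, \emph{Zariski decomposition of b-divisors}, Math. Z. \textbf{273} (2013), 427--436. Our references are to the preprint arXiv:0807.2809.

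\bibitem{Nakayama}
N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, Mathematical Society of Japan, 2004.

\bibitem{RV}
M.~Ru and P.~Vojta, \emph{A birational Nevanlinna constant and its consequences}, arXiv:1608.05382.

\bibitem{Zariski}
O.~Zariski, \emph{The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface}, Ann. of Math. (2) \textbf{76} (1962), 560--615.

\end{thebibliography}

\end{document}
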